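\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Var}{\operatorname{Var}}

\title{Organization Design When Complexity Is Local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.} I characterize optimal large organizations when task states follow a Gaussian process, headquarters has limited attention, and team sizes may vary freely across tasks. The central result is a sharp information inequality. In a Markov world, any signal costs at least the sum across tasks of a local rate of decorrelation times a universal function of local accuracy. Consequently one price of attention determines the entire organization, for arbitrary team costs and under integer constraints. With convex costs the same characterization holds without the Markov property; it can fail when both conditions are dropped. Teams are largest where complexity is highest relative to volatility. I also solve exactly for the optimal \emph{composition} of equal-sized teams in Brownian and rougher worlds on a circle. At every attention budget, evenly spaced teams are best and teams of adjacent workers are worst.

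\medskip
\noindent\textsc{Keywords.} Team size, rational inattention, complexity, Lieb--Thirring inequalities.

\section{Introduction}

\begin{quote}\footnotesize
[A] wealth of information creates a poverty of attention and a need to allocate that attention efficiently among the overabundance of information sources that might consume it.

\medskip
---Herbert Simon (1971)
\end{quote}

This paper asks what an organization should look like when some of its activities are more complex than others. Following Libgober (2026), I call an environment complex when similar tasks call for dissimilar actions. In his model, larger teams give an inattentive headquarters fewer units to coordinate but make it costlier for workers to adapt. He shows how this tradeoff depends on the eigenvalues of the environment when all teams have one size and consist of adjacent workers. Under these restrictions, the organization is a single number.

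Consider instead a retailer with stores along a coast. In one region, demand at a store predicts demand a hundred miles away. In another, it says little about the next town. The retailer must decide where districts should be large, where headquarters should look closely, and how a change in one region should affect the other. These choices appear inseparable. Learning about one store is informative about others, and resizing any district changes the principal components on which headquarters spends its attention.

My main result is that in Markov worlds the choices do separate. Let $c(x)$ be the rate at which correlation decays near task $x$, and let $r(x)$ be the fraction of variance that a signal leaves unresolved there. Theorem \ref{thm:local} shows that every signal satisfies
\[
\text{attention used}\ \ge\ \int c(x)\,R(r(x))\,dx ,
\]
where $R$ is the rate-distortion function of the Ornstein--Uhlenbeck process. The right side charges each task as if the whole world looked like that task and were watched equally closely. There is no error term, and the accuracy profile can oscillate arbitrarily.

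This inequality solves the design problem for large organizations (Theorem \ref{thm:design}). Headquarters sets one price for attention, and each part of the firm picks its team size given that price. The result allows any cost of team size, including a restriction to whole numbers. When costs are convex, a different argument extends it to non-Markov worlds.

The solution gives global comparative statics in terms of primitives (Theorem \ref{thm:statics}). Teams grow wherever complexity rises. If it rises far enough, headquarters stops watching that region, and teams elsewhere shrink. A local rise in volatility shrinks teams where it occurs and enlarges all the others.

Finally, I let the organization choose who works together (Theorem \ref{thm:composition}). In a Brownian world on a circle, the best teams of size $k$ are regular $k$-gons at every attention budget. Absent a common shock, they divide the coordination loss of adjacent teams by exactly $k^2$.

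These results have limits. The organization in Theorem \ref{thm:design} is shown to be optimal as the firm becomes large, not at each finite scale. Theorem \ref{thm:composition} is exact but fixes a common team size. I do not solve for sizes and composition jointly.

\section{Literature}

The model is that of Libgober (2026), who adopts the restriction to symmetric organizations from Dessein and Santos (2006). Dessein, Galeotti and Santos (2016) study asymmetric allocations of attention when shocks are independent. Gaussian Markov processes are the leading model of complex environments in the literature following Callander (2011); see Bardhi (2024). Cr\'emer (1980) posed the problem of grouping correlated units, and Geanakoplos and Milgrom (1991) studied hierarchies with limited attention. With no attention, Theorem \ref{thm:composition} reduces to a known fact about equal spacing, versions of which appear in survey sampling (H\'ajek, 1959) and optimal transport (Colombo, De Pascale and Di Marino, 2015). The new part is that this design remains optimal when headquarters can tailor its signal to the teams.

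For a fixed organization, attention is allocated by water-filling (Kolmogorov, 1956; Cover and Thomas, 2006; K\H{o}szegi and Mat\v{e}jka, 2020). Local water-filling formulas are known as limits for slowly varying environments (Kac, Murdock and Szeg\H{o}, 1953; Hammerich, 2015), and Lemma \ref{lem:slow} is of this type. Such limits do not by themselves settle a design problem, because the designer can choose rapid variation. Chen et al.\ (2026) study coordinate-by-coordinate accuracy constraints for finite Gaussian vectors. I am not aware of an earlier version of Theorem \ref{thm:local}.

Mathematically, Theorem \ref{thm:local} bounds a sum of eigenvalues by its phase-space approximation with constant one, in the manner of Lieb and Thirring (1976). The first step of the proof is a trace formula in the style of Zakharov and Faddeev (1971). Such formulas are known for the equation I use and its relatives (Constantin and Ivanov, 2006; Eckhardt and Kostenko, 2023). I derive the version I need and claim no novelty for that step. The second step adapts the averaging idea of Aizenman and Lieb (1978): the value of attention turns out to be a positive mixture of rescalings of the function in the trace formula.

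\section{Model}

\noindent\textbf{Setting}\quad Tasks are indexed by $x\in[0,1]$. The state at task $x$ is
\[
W(x)=\sigma(x)\,X(N\theta(x)),\qquad \theta(x)=\int_0^x c(y)\,dy .
\]
Here $X$ is a stationary Gaussian process with mean zero and variance one. Its correlation function $\Gamma$ is continuous and integrable, with spectral density $s(\omega)=\int\Gamma(t)e^{-i\omega t}dt$. The \emph{volatility} $\sigma^2$ and the \emph{local complexity} $c$ are measurable, bounded, and bounded away from zero. The number $N>0$ measures the scale of the organization.

The world is \emph{Markov} if $\Gamma(t)=e^{-|t|}$. Apart from the regularity imposed on $\theta$, every centered Gaussian Markov process with continuous covariance and positive variance has this form.

\medskip
\noindent\textbf{Teams}\quad Feasible team sizes form a compact set $\K\subset[1,\infty)$, such as an interval or a finite set of integers. An \emph{organization} is a measurable function $k:[0,1]\to\K$. Workers near $x$ form teams of size $k(x)$ with their neighbors, so teams have density $1/k(x)$.

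\medskip
\noindent\textbf{Attention}\quad Headquarters observes a signal $S$, which can be any random element defined jointly with $W$. Mutual information must satisfy $I(W;S)\le N\rho$, where $\rho>0$. The share of variance left unresolved at $x$ is
\[
r_S(x)=\E[\Var(W(x)\mid S)]/\sigma^2(x).
\]

\noindent\textbf{Losses}\quad As in Libgober (2026), the worker at $x$ takes action $W(x)/2$ and bears adaptation loss $f(k(x))W(x)^2/2$, where $f$ is continuous. For each team, headquarters loses the squared error in its forecast of the team's average action. The expected loss is therefore
\begin{equation}\label{eq:loss}
L(k,S)=\int_0^1\sigma^2(x)\left[\frac{r_S(x)}{4k(x)}+\frac{f(k(x))}{2}\right]dx .
\end{equation}
For constant $k$, this is his objective.

\medskip
\noindent\textbf{Summary and Timing}\quad The organization chooses $k$ and $S$ before states are realized. Let $L_N^*$ be the infimum of \eqref{eq:loss}. To rule out an uninteresting tie, I maintain:

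\begin{assumption}\label{as:unique}
The no-attention loss $1/(4k)+f(k)/2$ has a unique minimizer $k_0\in\K$.
\end{assumption}

\subsection{Warm-Up: A Uniform World}

Suppose headquarters tracks $X$ over a long interval, puts a constant weight $w$ on squared errors, and pays $2$ per unit of information. Define
\[
j(\lambda)=\min\{\lambda,1\}+\log_+\lambda ,
\]
where $\log_+=\max\{\log,0\}$. Under water-filling, the residual variance, the information used, and the total cost per unit of length are
\begin{gather*}
\bar r(w)=\frac1{2\pi}\int\min\{s(\omega),1/w\}\,d\omega,\qquad
\iota(w)=\frac1{4\pi}\int\log_+(ws(\omega))\,d\omega,\\
H(w)=\frac1{2\pi}\int j(ws(\omega))\,d\omega=w\bar r(w)+2\iota(w).
\end{gather*}
The function $H$ is concave, with $H'=\bar r\le1$. For $w\le1/\|s\|_\infty$ headquarters pays no attention, so $\iota(w)=0$ and $H(w)=w$. Beyond this point $\iota$ increases strictly and without bound.

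In the Markov case $s(\omega)=2/(1+\omega^2)$. Writing $2w=1+\kappa^2$ gives
\begin{equation}\label{eq:R}
\bar r=1-\frac2\pi\left(\arctan\kappa-\frac{\kappa}{1+\kappa^2}\right),\qquad
\iota=\frac{\kappa-\arctan\kappa}{\pi}.
\end{equation}
As $\kappa$ ranges over $[0,\infty]$, these equations define the rate-distortion function $\iota=R(\bar r)$ on $[0,1]$.

\section{Using Scattering Theory to Price Attention}

Unequal team sizes put unequal weights on errors. For a bounded, compactly supported function $w\ge0$ on $\R$, let
\[
J(w)=\inf_S\left\{\int w(t)\,\E[\Var(X(t)\mid S)]\,dt+2I(X;S)\right\}.
\]
Water-filling gives $J(w)=\sum_i j(\lambda_i)$, where the $\lambda_i$ are the eigenvalues of the operator $K_w$ with kernel $\sqrt{w(t)}\,\Gamma(t-t')\sqrt{w(t')}$. These eigenvalues generally have no closed form. The next result bounds their contribution using only the warm-up.

\begin{theorem}\label{thm:local}
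Suppose the world is Markov. For every bounded, compactly supported $w\ge0$,
\begin{equation}\label{eq:dual}
J(w)\ \ge\ \int H(w(t))\,dt .
\end{equation}
Consequently, for every $N$ and every signal $S$,
\begin{equation}\label{eq:primal}
I(W;S)\ \ge\ N\int_0^1c(x)\,R(r_S(x))\,dx .
\end{equation}
The bound is sharp for every profile: $N^{-1}J(w(\cdot/N))\to\int H(w(t))\,dt$ as $N\to\infty$.
\end{theorem}

The classical rate-distortion bound applies $R$ to average residual variance. Since $R$ is convex, \eqref{eq:primal} is stronger. It says that headquarters cannot beat the local formula by studying scattered tasks closely and interpolating between them. For standard Brownian motion, $N=1$ and $c(x)=1/(2x)$. Applying the theorem on $[\delta,1]$ and letting $\delta\to0$ shows that any signal costs at least $\int_0^1R(r_S(x))\,dx/(2x)$.

The Markov property enters by turning the eigenvalue problem into the equation of a vibrating string, whose density is the weight on errors. An uneven string reflects part of an incoming wave. The proof uses the fact that the transmitted part cannot exceed the whole.

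\section{Complexity and the Distribution of Team Sizes}

Define \emph{relative complexity} by $\chi(x)=c(x)/\sigma^2(x)$. Suppose the organization pays $2p$ for each unit of $\rho$ and task $x$ is charged as in the warm-up. Its loss is then $\sigma^2(x)\,h(k,p\chi(x))$, where
\[
h(k,z)=z\,H\!\left(\frac1{4kz}\right)+\frac{f(k)}2 .
\]
Let $M(z)$ be the set of minimizers of $h(\cdot,z)$ over $\K$. A \emph{local plan} is a price $p>0$ and an organization $k^*$ such that
\[
k^*(x)\in M(p\chi(x))\ \text{ for all }x,\qquad \int_0^1c(x)\,\iota(w^*(x))\,dx=\rho,
\]
where $w^*=1/(4k^*p\chi)$. Each task optimizes at the going price, and the market for attention clears. The \emph{value} of the plan is
\begin{equation}\label{eq:V}
V=\int_0^1\sigma^2\left[\frac{\bar r(w^*)}{4k^*}+\frac{f(k^*)}2\right]dx
=\int_0^1\sigma^2\min_{k\in\K}h(k,p\chi)\,dx-2p\rho .
\end{equation}

\begin{theorem}\label{thm:design}
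A local plan exists, and its price and value are unique. Suppose that either
\begin{itemize}
\item[(M)] the world is Markov, with $\K$ and $f$ arbitrary; or
\item[(C)] $\K$ is an interval and $u\mapsto f(e^u)$ is strictly convex, with $\Gamma$ arbitrary.
\end{itemize}
Then $L_N^*\to V$ as $N\to\infty$, and the organization $k^*$ attains this limit with suitable signals. Conversely, if $(k_N,S_N)$ are feasible and $L(k_N,S_N)\to V$, then the distance from $k_N(x)$ to $M(p\chi(x))$ tends to zero in measure. Under (M), moreover, $L_N^*\ge V$ for every $N$.
\end{theorem}

Condition (C) covers every strictly increasing convex cost on an interval. In that case $M(z)$ is a single point. For differentiable $f$, an interior team size solves
\[
2k^*(x)^2f'(k^*(x))=\bar r(w^*(x)),
\]
so each team responds only to the uncertainty headquarters has about that team. A common team size is optimal when $\chi$ is constant. Under (M) with integer sizes, even a constant $\chi$ can call for two sizes. The plan constructed in the proof then splits the firm into two contiguous divisions, one with smaller teams that headquarters watches more closely.

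To compare environments, say that teams \emph{grow} at $x$ if the smallest and largest elements of $M(p\chi(x))$ both weakly rise, and \emph{shrink} if both weakly fall.

\begin{theorem}\label{thm:statics}
Local plans have the following properties, where $E\subset[0,1]$ is measurable and $\gamma>1$.
\begin{itemize}
\item[(a)] If $\chi(x)<\chi(y)$, then $k^*(x)\le k^*(y)$. If $p\chi(x)\ge\|s\|_\infty/4$, then task $x$ receives no attention and $k^*(x)=k_0$.
\item[(b)] If $\rho$ rises, teams shrink everywhere.
\item[(c)] If $\sigma^2$ is multiplied by $\gamma$ on $E$, teams shrink on $E$ and grow elsewhere.
\item[(d)] If $c$ is multiplied by $\gamma$ on $E$, teams grow on $E$. If $E$ has measure less than one and $\gamma$ is large enough, then $E$ receives no attention and teams shrink elsewhere.
\end{itemize}
\end{theorem}

Complexity and volatility thus work in opposite directions. Complexity makes a region more expensive to understand, while volatility makes understanding it more valuable. Libgober (2026) finds that a uniform rise in volatility leaves team size unchanged. Part (c) shows that this neutrality combines a direct effect with an offsetting rise in the price of attention.

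\section{Other Organizational Margins}

\subsection{Alternating Team Sizes}

The conclusion of Theorem \ref{thm:design} is not a general consequence of large scale. Without (M) or (C), an organization may gain by alternating between bands of small and large teams.

\begin{proposition}\label{prop:failure}
Let $\K=\{1,2\}$ and $\sigma=c=1$. There are an increasing cost $f$, a budget $\rho$, and a smooth spectral density, nonincreasing in $|\omega|$, for which $\liminf_N L_N^*<V$.
\end{proposition}

In the example, some short-range variation is almost worth tracking. Bands with the same wavelength fold part of it into the long-range components that headquarters already follows. Theorem \ref{thm:local} shows that a Markov world offers no such opportunity at any wavelength.

\subsection{Choosing Who Works Together}

Now fix an integer size $k\ge2$ and drop adjacency. Let tasks lie on the circle $\T=\R/\Z$, and let $W$ be a centered Gaussian process with covariance
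\[
\sum_{n\in\Z}\nu_ne^{2\pi in(x-y)},\qquad \nu_0\ge0,\qquad \nu_n=\nu_1|n|^{-b}\ \ (n\ne0),
\]
where $\nu_1>0$ and $1<b\le2$. At $b=2$ the increments are those of a Brownian bridge. Smaller $b$ gives rougher paths, and $\nu_0$ is the variance of a common shock.

A \emph{design} is a probability measure $\pi$ on $\T^k$ whose $k$ marginals average to the uniform distribution. This includes every measurable way of dividing the workers into teams of size $k$. Teams have mass $1/k$, so the coordination loss is
\[
\frac1k\int\E\left[\Var\left(\frac1{2k}\sum_{a=1}^kW(x_a)\ \Big|\ S\right)\right]d\pi .
\]
Adaptation loss does not depend on the design, and I impose no direct cost of distance. The \emph{adjacent} design forms teams $(x,\dots,x)$ with $x$ uniform. The \emph{evenly spaced} design forms teams $(x,x+\frac1k,\dots,x+\frac{k-1}k)$.

\begin{theorem}\label{thm:composition}
Fix any finite attention budget, and let headquarters choose its signal optimally for each design. The evenly spaced design minimizes coordination loss, and in any minimizing design almost every team is a regular $k$-gon. The adjacent design maximizes coordination loss. If $\nu_0=0$, the ratio of the minimum to the maximum is exactly $k^{-b}$.
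\end{theorem}

Spreading a team out diversifies its shocks. An attentive headquarters might nonetheless prefer less diversified teams if their states were easier to learn. The theorem shows that this never pays in these worlds. Adjacent teams must therefore be explained by something else, such as a cost of working at a distance, and the factor $k^b$ measures what that explanation has to overcome.

\section{Conclusion}

In a Markov world, the cost of attention can be charged task by task, with a lower bound that is valid at every scale and sharp for large organizations. The optimal distribution of team sizes then depends on one price and one local index, complexity relative to volatility. Two questions remain open. Proposition \ref{prop:failure} shows that \eqref{eq:dual} fails for some correlation functions, and I have not characterized those for which it holds. I also do not know the optimal organization when sizes and composition are both free.

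\appendix
\section{Proofs}

I use the water-filling theorem in the following form (Kolmogorov, 1956; Cover and Thomas, 2006, Chapter 10; Libgober, 2026, Section 4). Let $Y$ be a centered Gaussian element of a separable Hilbert space whose covariance has eigenpairs $(\lambda_i,\phi_i)$. For every $p>0$ and every signal $S$,
\begin{equation}\label{eq:wf}
\E\|Y-\E[Y\mid S]\|^2+2pI(Y;S)\ \ge\ \sum_ip\,j(\lambda_i/p).
\end{equation}
Equality holds for the \emph{water-filling signal at level $p$}. It is generated from $Y$ and independent noise, uses information $\frac12\sum_i\log_+(\lambda_i/p)$, and has error covariance $\sum_i\min\{\lambda_i,p\}\,\phi_i\otimes\phi_i$. Taking $Y=\sqrt w\,X$ and $p=1$ gives $J(w)=\sum_ij(\lambda_i)$.

Let $\Phi(\lambda)=\lambda-j(\lambda)$. This function is convex, vanishes on $[0,1]$, and equals $\lambda-1-\log\lambda$ for $\lambda>1$. Since $K_w$ has trace $\int w$,
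\begin{equation}\label{eq:Phi}
J(w)=\int w-\sum_i\Phi(\lambda_i),\qquad H(w)=w-\frac1{2\pi}\int\Phi(ws(\omega))\,d\omega .
\end{equation}
Throughout, $w^N(t)=w(t/N)$.

\begin{lemma}\label{lem:slow}
Let $w\ge0$ be bounded and compactly supported, and let $(\lambda_i,\phi_i)$ be the eigenpairs of $K_{w^N}$. Let $g(\lambda)=\lambda g_0(\lambda)$ with $g_0$ continuous on $[0,\infty)$. As $N\to\infty$,
\[
\sum_ig(\lambda_i)\,\phi_i(N\tau)^2\ \longrightarrow\ \frac1{2\pi}\int g(w(\tau)s(\omega))\,d\omega\qquad\text{in }L^1(d\tau).
\]
In particular, $N^{-1}J(w^N)\to\int H(w)$.
\end{lemma}

\begin{proof}
For $g(\lambda)=\lambda$, both sides equal $w(\tau)$ almost everywhere. For $g(\lambda)=\lambda^m$ with $m\ge2$, the left side is the diagonal of the iterated kernel,
\[
w(\tau)\int_{\R^{m-1}}\Gamma(y_1)\Gamma(y_2-y_1)\cdots\Gamma(y_{m-1}-y_{m-2})\Gamma(y_{m-1})\prod_{l=1}^{m-1}w\!\left(\tau+\frac{y_l}N\right)dy .
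\]
The product of the $m$ factors $\Gamma$ is integrable, and translation is continuous in $L^1$. By dominated convergence the limit in $L^1$ is $w(\tau)^m\,\Gamma^{*m}(0)=\frac1{2\pi}\int(w(\tau)s)^m$.

In general, all eigenvalues lie in $[0,\|w\|_\infty\|s\|_\infty]$. Replacing $g_0$ by a polynomial within $\varepsilon$ of it on this interval changes each side by at most $\varepsilon w(\tau)$. For the last claim, take $g=j$ and integrate over $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Sharpness is Lemma \ref{lem:slow}. Both sides of \eqref{eq:dual} are $1$-Lipschitz in the $L^1$ norm of $w$, because residual variances and $H'$ lie in $[0,1]$. So I may assume that $q=2w$ is a step function with $m$ steps on $[0,T]$ and zero elsewhere. The operator $G=(1-d^2/dt^2)^{-1}$ on $L^2(\R)$ has kernel $\frac12e^{-|t-t'|}$, so $K_w=\sqrt q\,G\sqrt q$. Define
\[
\psi(\lambda)=2\int_1^\lambda\sqrt{1-1/v}\,dv\quad(\lambda>1),\qquad\psi(\lambda)=0\quad(\lambda\le1).
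\]
Differentiation in $\kappa$ shows that, for $0\le\kappa<1$,
\begin{equation}\label{eq:psi}
\psi\!\left(\frac1{1-\kappa^2}\right)=\frac{2\kappa}{1-\kappa^2}+\log\frac{1-\kappa}{1+\kappa}.
\end{equation}
The first two steps show that the eigenvalues of $K_w$ satisfy
\begin{equation}\label{eq:LT}
\sum_i\psi(\lambda_i)\le\int(\sqrt{q(t)}-1)_+^2\,dt .
\end{equation}

\medskip
\noindent\emph{Step 1: The scattering problem.} Let $Q=\max\{q,1\}$, which equals $1$ outside $[0,T]$. For complex $\zeta$, let $u$ solve
\[
-u''+u=(1+\zeta^2)Qu,\qquad u(t)=e^{-i\zeta t}\ \text{ for }t\le0 .
\]
For $\zeta\neq0$ and $t\ge T$, write $u(t)=A(\zeta)e^{-i\zeta t}+B(\zeta)e^{i\zeta t}$. Then
\begin{equation}\label{eq:A}
2i\zeta A(\zeta)=e^{i\zeta T}\big(i\zeta u(T)-u'(T)\big).
\end{equation}
Across a step of length $\ell$, the vector $(u,u')$ is multiplied by a matrix with entries $\cos\mu\ell$, $\mu^{-1}\sin\mu\ell$ and $-\mu\sin\mu\ell$, where $\mu^2=(1+\zeta^2)Q-1$. Hence $\zeta A(\zeta)$ is entire of exponential type, and it is $O(1+|\zeta|)$ on the real line. For real $\zeta\ne0$, the Wronskian of $u$ and $\bar u$ is constant, which gives
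\begin{equation}\label{eq:unitary}
|A(\zeta)|^2=1+|B(\zeta)|^2\ge1 .
\end{equation}

If $A(\zeta)=0$ and $\operatorname{Im}\zeta>0$, then $u$ decays at both ends and $\int(|u'|^2+|u|^2)=(1+\zeta^2)\int Q|u|^2$. So $\zeta=i\kappa$ with $0<\kappa<1$. There are finitely many such zeros, since $\zeta A(\zeta)$ is entire and not identically zero. List them with multiplicity as $i\kappa_n$.

The operator $G^{1/2}QG^{1/2}$ is a compact perturbation of $G$, so its essential spectrum is $[0,1]$. Suppose it has an eigenvector $v$ with eigenvalue $1/(1-\kappa^2)>1$. Then $G^{1/2}v$ is a square-integrable solution of the differential equation at $\zeta=i\kappa$. Such a solution must be a multiple of $u$, so the eigenvalue is simple and $A(i\kappa)=0$. Also $G^{1/2}QG^{1/2}\ge G^{1/2}qG^{1/2}$, and the latter has the same nonzero eigenvalues as $K_w$. Since $\psi$ is nondecreasing, the min-max principle gives
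\begin{equation}\label{eq:minmax}
\sum_i\psi(\lambda_i)\le\sum_n\psi\!\left(\frac1{1-\kappa_n^2}\right).
\end{equation}

\medskip
\noindent\emph{Step 2: The trace formula.} I use a classical representation (Koosis, 1988, Section III.G). Let $F\not\equiv0$ be entire of exponential type, with $\int_\R(1+\xi^2)^{-1}\log_+|F(\xi)|\,d\xi<\infty$ and with zeros $\zeta_n$ in the open upper half-plane. Then, for $y>0$,
\[
\log|F(iy)|=\tau_0y+\sum_n\log\left|\frac{iy-\zeta_n}{iy-\bar\zeta_n}\right|+\frac1\pi\int_\R\frac{y\log|F(\xi)|}{\xi^2+y^2}\,d\xi ,
\]
where the integral converges absolutely and $\tau_0=\limsup_{y\to\infty}y^{-1}\log|F(iy)|$. Apply this to $F=\zeta A$, subtract the same identity for $F=\zeta$, and multiply by $y$. For $y$ near $1$,
\begin{equation}\label{eq:rep}
y\log|A(iy)|=\tau_0y^2+\sum_ny\log\frac{y-\kappa_n}{y+\kappa_n}+\frac1\pi\int_\R\frac{y^2}{\xi^2+y^2}\log|A(\xi)|\,d\xi .
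\end{equation}

At $\zeta=iy$ the differential equation reads $u''=(1+(y^2-1)Q)u$. For $y>1$, both $u$ and $u'$ are positive, and $u$ grows by a factor of at least $\frac12\exp(\ell\sqrt{(y^2-1)Q})$ across a step of length $\ell$. By \eqref{eq:A},
\[
A(iy)\ge\tfrac12e^{-yT}u(T)\ge2^{-m-1}\exp\left(\sqrt{y^2-1}\int_0^T\sqrt Q-yT\right).
\]
Hence $\tau_0\ge\int(\sqrt Q-1)$. Next, integrating the derivative of $e^{-yt}(u'+yu)$ over $[0,T]$ gives
\[
A(iy)=1+\frac{y^2-1}{2y}\int_0^T(Q-1)\,e^{-yt}u(t)\,dt .
\]
At $y=1$ the solution is $u(t)=e^t$. So $A(i)=1$, and the derivative of $A(iy)$ at $y=1$ is $\int(Q-1)$.

Now differentiate \eqref{eq:rep} at $y=1$. Its last term is nondecreasing in $y$ by \eqref{eq:unitary}. Using \eqref{eq:psi},
\[
\int(Q-1)\ \ge\ 2\int(\sqrt Q-1)+\sum_n\psi\!\left(\frac1{1-\kappa_n^2}\right).
\]
Since $Q-1-2(\sqrt Q-1)=(\sqrt q-1)_+^2$, this inequality and \eqref{eq:minmax} prove \eqref{eq:LT}.

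\medskip
\noindent\emph{Step 3: Recovering water-filling.} I claim that
\begin{equation}\label{eq:mix}
\Phi(\lambda)=\frac2\pi\int_0^{\pi/2}\psi(\lambda\cos^2\alpha)\,d\alpha .
\end{equation}
Both sides vanish for $\lambda\le1$. For $\lambda>1$, substituting $v=\sin\alpha$ shows that the derivative of the right side is
\[
\frac4\pi\int_0^{\pi/2}\cos\alpha\,\sqrt{(\cos^2\alpha-1/\lambda)_+}\,d\alpha
=\frac4\pi\int_0^1\sqrt{(1-1/\lambda-v^2)_+}\,dv=1-\frac1\lambda=\Phi'(\lambda).
\]
This proves \eqref{eq:mix}. Applying \eqref{eq:LT} to $q\cos^2\alpha$ and averaging over $\alpha$ gives
\[
\sum_i\Phi(\lambda_i)\le\int\frac2\pi\int_0^{\pi/2}\big(\sqrt{q(t)}\cos\alpha-1\big)_+^2\,d\alpha\,dt .
\]
For a number $q=1+\kappa^2\ge1$, direct integration yields
\[
\frac2\pi\int_0^{\pi/2}(\sqrt q\cos\alpha-1)_+^2\,d\alpha=\frac{(q+2)\arctan\kappa-3\kappa}{\pi}=\frac1{2\pi}\int_\R\Phi\!\left(\frac q{1+\omega^2}\right)d\omega .
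\]
For $q\le1$ both integrals vanish. By \eqref{eq:Phi}, this proves \eqref{eq:dual}.

\medskip
\noindent\emph{Step 4: The information bound.} Given $S$, set $r(N\theta(x))=r_S(x)$. For bounded $w\ge0$ supported on $[0,N\theta(1)]$, inequalities \eqref{eq:wf} and \eqref{eq:dual} give
\[
2I(W;S)\ge\int\big[H(w(t))-w(t)r(t)\big]dt .
\]
Let $\hat w(t)\in[\frac12,\infty]$ solve $\bar r(\hat w(t))=r(t)$. As $w$ rises from $0$ to $\hat w(t)$, the quantity $H(w)-wr(t)$ rises from $0$ to $2R(r(t))$. Take $w=\min\{\hat w,n\}$ and let $n\to\infty$. Monotone convergence and $dt=Nc(x)\,dx$ give \eqref{eq:primal}.
\end{proof}

The next lemma holds for every $\Gamma$ and takes the place of Theorem \ref{thm:local} under (C).

\begin{lemma}\label{lem:tangent}
Let $w_0$ and $w_1$ be bounded and bounded away from zero on a common bounded interval, and zero elsewhere. Let $r_0(t)$ be the residual variance under the water-filling signal for $w_0$. Then
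\[
J(w_1)\ge J(w_0)+\int w_0r_0\log(w_1/w_0).
\]
\end{lemma}

\begin{proof}
Let $D$ be the square root of the covariance operator of $X$ on the interval. The nonzero eigenvalues $\lambda_i(w)$ of $K_w$, in decreasing order, are those of $DwD$. For real $\eta$, put $w_\eta=w_0^{1-\eta}w_1^\eta$. Since $Dw_{1/2}D=(D\sqrt{w_0})(\sqrt{w_1}D)$, Horn's inequality for singular values gives
\[
\prod_{i\le n}\lambda_i(w_{1/2})\le\prod_{i\le n}\sqrt{\lambda_i(w_0)\lambda_i(w_1)}\qquad\text{for all }n .
\]
Weyl's lemma says that such inequalities between partial products imply the corresponding inequality between sums of any increasing function that is convex in $\log\lambda$ (for both facts, see B.~Simon, 2005, Chapter 1). The function $j$ qualifies, so
\[
J(w_{1/2})\le\sum_ij\big(\sqrt{\lambda_i(w_0)\lambda_i(w_1)}\big)\le\tfrac12J(w_0)+\tfrac12J(w_1).
\]
The same argument applies to any two values of $\eta$, so the continuous function $\eta\mapsto J(w_\eta)$ is convex. The signal that is optimal for $w_0$ is also available for $w_{-\eta}$. Hence, for $\eta>0$,
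\[
J(w_1)-J(w_0)\ge\frac{J(w_0)-J(w_{-\eta})}\eta\ge\int\frac{w_0-w_{-\eta}}\eta\,r_0 .
\]
Let $\eta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $z<z'$, $k\in M(z)$ and $k'\in M(z')$. Then $k\le k'$. Moreover $\iota(1/(4kz))\ge\iota(1/(4k'z'))$, strictly unless both sides are zero. If $z\ge\|s\|_\infty/4$, then $M(z)=\{k_0\}$ and $\iota(1/(4k_0z))=0$.
\end{lemma}

\begin{proof}
Since $\partial h/\partial z=2\iota(1/(4kz))$, adding the two optimality conditions gives
\[
\int_z^{z'}\left[\iota\!\left(\frac1{4kv}\right)-\iota\!\left(\frac1{4k'v}\right)\right]dv\ge0 .
\]
If $k>k'$, this forces both terms to vanish on $[z,z']$. Then $h(k,z)$ and $h(k',z')$ equal the no-attention losses of $k$ and $k'$. But $h(k_0,\cdot)$ never exceeds the no-attention loss of $k_0$. Assumption \ref{as:unique} then gives $k=k'=k_0$, a contradiction. The second claim follows from $kz<k'z'$. For the last, $H(1/(4kz))=1/(4kz)$ for every $k\ge1$.
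\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:design}]
\emph{Existence and uniqueness.} Let $k^-(z)$ and $k^+(z)$ be the smallest and largest elements of $M(z)$. The correspondence $M$ has a closed graph. By Lemma \ref{lem:mono}, $k^+$ is therefore nondecreasing and right-continuous, with left limit $k^-$. Let $d^\pm(p)$ be the attention demanded, $\int c\,\iota(1/(4kp\chi))\,dx$, when $k=k^\pm(p\chi)$. Then $d^+$ is nonincreasing and right-continuous, with left limit $d^-$. It tends to infinity as $p\to0$ and vanishes for large $p$. So $d^+(p)\le\rho\le d^-(p)$ at some $p>0$.

At this price, use $k^-(p\chi)$ on $[0,x_0]$ and $k^+(p\chi)$ elsewhere. Demand is continuous in $x_0$, so some $x_0$ clears the market. By Lemma \ref{lem:mono}, demand exceeds $\rho$ at any lower price and falls short at any higher price. Thus $p$ is unique, and so is $V$ by \eqref{eq:V}.

\medskip
\noindent\emph{Attainment.} Regard functions of $x$ as functions of $\tau=\theta(x)$, extended by zero. Fix $p'>p$, let $w'=1/(4k^*p'\chi)$, and use the water-filling signal for $(w')^N$. By Lemma \ref{lem:slow} with $g=\frac12\log_+$, its information divided by $N$ tends to $\int c\,\iota(w')\,dx<\rho$. So it is feasible for large $N$. Its coordination loss is $(p'/N)\sum_i\min\{\lambda_i,1\}$, which tends to $\int\sigma^2\bar r(w')/(4k^*)\,dx$ by the same lemma. Letting $p'\downarrow p$ shows that $\limsup_N\inf_SL(k^*,S)\le V$, where the infimum is over feasible signals.

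\medskip
\noindent\emph{Lower bound.} Let $(k,S)$ be feasible and set $w=1/(4kp\chi)$. Add the nonpositive quantity $2p(I(W;S)/N-\rho)$ to the loss and change variables to $t=N\theta(x)$. By \eqref{eq:wf},
\begin{equation}\label{eq:lower}
L(k,S)\ge\frac pNJ(w^N)+\int_0^1\sigma^2\frac{f(k)}2\,dx-2p\rho .
\end{equation}
Under (M), Theorem \ref{thm:local} and \eqref{eq:V} turn this into
\begin{equation}\label{eq:gap}
L(k,S)\ge V+\int_0^1\sigma^2(x)\,\Delta_x(k(x))\,dx-\varepsilon_N ,
\end{equation}
with $\varepsilon_N=0$ and $\Delta_x(k)=h(k,p\chi(x))-h(k^*(x),p\chi(x))$.

Under (C), apply Lemma \ref{lem:tangent} with $w_0=(w^*)^N$ and $w_1=w^N$. By Lemma \ref{lem:slow}, $N^{-1}J(w_0)\to\int H(w^*)\,d\tau$, and $(w_0r_0)(N\tau)\to w^*\bar r(w^*)$ in $L^1(d\tau)$. The function $\log(w/w^*)=\log(k^*/k)$ is bounded uniformly over organizations. So \eqref{eq:lower} gives \eqref{eq:gap} for a sequence $\varepsilon_N\to0$ that does not depend on $(k,S)$, now with
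\[
\Delta_x(k)=\frac{f(k)-f(k^*(x))}2-\frac{\bar r(w^*(x))}{4k^*(x)}\log\frac k{k^*(x)} .
\]
This function is strictly convex in $\log k$ and vanishes at $k^*(x)$. Its one-sided derivatives there agree with those of $h(\cdot,p\chi(x))$, which is minimized there. So it is positive at every other $k\in\K$.

In both cases $\Delta_x$ is continuous and nonnegative, and its zeros lie in $M(p\chi(x))$. Hence $L_N^*\ge V-\varepsilon_N$, and $L_N^*\to V$. If $L(k_N,S_N)\to V$, then $\Delta_x(k_N(x))\to0$ in $L^1$ by \eqref{eq:gap}. Every subsequence thus has a further subsequence along which this convergence holds almost everywhere. Along it, the distance from $k_N(x)$ to $M(p\chi(x))$ tends to zero almost everywhere, because $\K$ is compact. This gives convergence in measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:statics}]
Part (a) is Lemma \ref{lem:mono}. The same lemma shows that teams grow where $z=p\chi$ weakly rises and shrink where it weakly falls. It also shows that, starting from a local plan, total demand strictly rises if $z$ strictly falls everywhere and $c$ does not fall. Likewise demand strictly falls if $z$ strictly rises everywhere and $c$ is unchanged. Let $p'$ be the price after the change.

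In (b), $p'>p$ would lower demand, so $p'\le p$. In (c), $p'<p$ would lower $z$ everywhere and $p'>\gamma p$ would raise it everywhere. So $p\le p'\le\gamma p$, and $z$ weakly falls on $E$ and weakly rises elsewhere. In (d), $\gamma p'<p$ would lower $z$ everywhere. So $\gamma p'\ge p$, and $z$ weakly rises on $E$.

For the last claim, let $p_0>0$ be the price at which tasks outside $E$ demand the whole budget. It exists by the argument in Theorem \ref{thm:design} and does not depend on $\gamma$. These tasks demand at most $\rho$ at the price $p$, so $p_0\le p$. For large $\gamma$, $\gamma p_0\chi\ge\|s\|_\infty/4$ throughout $E$. Then $E$ demands nothing at $p_0$, and uniqueness gives $p'=p_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:failure}]
Let $s_0\ge0$ be smooth, even, compactly supported, and nonincreasing in $|\omega|$. Let it equal $9$ for $|\omega|\le\pi-\delta$ and $3/4$ for $\pi\le|\omega|\le3\pi$. Put $v=\frac1{2\pi}\int s_0$, $s=s_0/v$ and $z=3/(16v)$. Set $f(1)=1$ and choose $f(2)$ so that $h(1,z)=h(2,z)$. Since $0<H'<1$ between the two weights $1/(8z)$ and $1/(4z)$, this gives $0<f(2)-f(1)<1/4$. So Assumption \ref{as:unique} holds with $k_0=2$.

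For integer $N$, let $k_N(x)=1$ if the fractional part of $Nx$ is below $\frac12$, and $k_N(x)=2$ otherwise. In the variable $t=Nx$, the weight $w=1/(4k_Nz)$ is $v\,m(t)$ on $[0,N]$, where $m$ has period one and alternates between $4/3$ and $2/3$. Its Fourier coefficients satisfy $\hat m_0=1$ and $|\hat m_{\pm1}|=2/(3\pi)$.

The functions $e_\xi(t)=\sqrt{m(t)/N}\,e^{i\xi t}$, for $\xi\in(2\pi/N)\Z$ with $|\xi|\le\pi-\delta$, are orthonormal on $[0,N]$. Since $\Gamma$ is integrable, uniformly in $\xi$,
\[
\langle e_\xi,K_we_\xi\rangle=\sum_l|\hat m_l|^2s_0(\xi+2\pi l)+o(1)\ge9+\frac2{3\pi^2}+o(1).
\]
As $\Phi$ is convex and nonnegative, $\sum_i\Phi(\lambda_i)\ge\sum_\xi\Phi(\langle e_\xi,K_we_\xi\rangle)$. Now $\Phi(9+2/(3\pi^2))>5.8628$. So for small $\delta$, $N^{-1}\sum_i\Phi(\lambda_i)>5.8625$ for all large $N$. On the other hand, frequencies with $|\omega|\geq\pi$ have $m s_0\le1$, so
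\[
\int_0^1\frac1{2\pi}\int\Phi(m(t)s_0(\omega))\,d\omega\,dt\le\frac{\Phi(12)+\Phi(6)}2=8-\tfrac12\log72<5.8617 .
\]
Let $S_N$ be the water-filling signal for $w$, and let $\rho_N=I(W;S_N)/N$. By \eqref{eq:Phi}, there is $\eta>0$ such that
\[
L(k_N,S_N)+2z\rho_N\le h(1,z)-\eta\qquad\text{for all large }N .
\]
In particular $\rho_N$ is bounded. Pass to a subsequence with $\rho_N\to\rho_\infty$, and set $\rho=\rho_\infty+\eta/(4z)$. The signals are eventually feasible, so $\liminf_NL_N^*\le h(1,z)-2z\rho-\eta/2$.

Finally, take a local plan for this $\rho$. Concavity of $H$ gives
\[
h(1,z)=h(k^*,z)\le\frac{\bar r(w^*)}{4k^*}+\frac{f(k^*)}2+2z\,\iota(w^*).
\]
Integrating over $x$ yields $h(1,z)-2z\rho\le V$.
\end{proof}

\begin{lemma}\label{lem:convex}
For every $p>0$, the function $U(x)=\sum_{n\in\Z}j(\nu_n/p)\,e^{2\pi inx}$ is continuous and strictly convex on $[0,1]$.
\end{lemma}

\begin{proof}
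The coefficients are summable, so $U$ is continuous. The term $n=0$ is constant and can be ignored. For $b=2$, the rest is $U_a(x)=\sum_{n\ne0}j(a^2/n^2)e^{2\pi inx}$ for some $a>0$. Define $m(y)=1-y^2+2y^2\log|y|$ for $0<|y|\le1$, with $m(0)=1$ and $m=0$ elsewhere. Then $n^2j(a^2/n^2)=a^2(1-m(n/a))$. The distribution $\sum_ne^{2\pi inx}$ vanishes on $(0,1)$, so on that interval
\[
U_a''(x)=4\pi^2a^2\sum_{n\in\Z}m(n/a)\,e^{2\pi inx}.
\]
On $(0,1)$, $m'(y)=4y\log y$ and $m'''(y)=4/y$. Three integrations by parts give, for $\xi>0$,
\[
\int_0^1m(y)\cos(\xi y)\,dy=\frac4{\xi^3}\left(\int_0^\xi\frac{\sin t}t\,dt-\sin\xi\right).
\]
This is nonnegative. For $\xi\le\pi$ the reason is that $\sin t/t$ decreases on $[0,\pi]$. For $\xi>\pi$ the integral of $\sin t/t$ is smallest at $\xi=2\pi$, where it exceeds $1.4$. So $m$ has a nonnegative Fourier transform that is $O(|\xi|^{-3})$. By Poisson summation, $U_a''$ is a nonnegative trigonometric polynomial. Its constant term is positive, so it has finitely many zeros and $U_a$ is strictly convex.

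For $b<2$, let $\beta=b/2$. Then
\[
j(y^\beta)=\beta^2j(y)+\beta^2(1-\beta)\int_0^1j(y/t)\,t^{\beta-1}dt .
\]
Indeed, both sides vanish as $y\to0$, and both have derivative $\beta\min\{y^\beta,1\}$ with respect to $\log y$. Choose $a$ with $a^b=\nu_1/p$ and set $y=a^2/n^2$. All coefficients are nonnegative and their sum is finite, so the sum and the integral can be exchanged. Up to a constant, $U=\beta^2U_a+\beta^2(1-\beta)\int_0^1U_{a/\sqrt t}\;t^{\beta-1}dt$, which is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:composition}]
Given a design $\pi$, define $P:L^2(\T)\to L^2(\pi)$ by $Pg=\frac1k\sum_ag(x_a)$. Jensen's inequality and the condition on marginals give $\|P\|\le1$. Coordination loss is $1/(4k)$ times
\[
\ell(\pi,S)=\E\|PW-\E[PW\mid S]\|^2 .
\]
For the adjacent design $P$ is an isometry. That design is therefore the worst for every signal.

Let $C$ be the covariance operator of $W$, and write $j_p(\lambda)=p\,j(\lambda/p)$. Take an orthonormal basis $(\phi_i)$ of $L^2(\pi)$ consisting of eigenvectors of $PCP^*$, with eigenvalues $\lambda_i=\langle P^*\phi_i,CP^*\phi_i\rangle$. The function $j_p$ is concave with $j_p(0)=0$, and $\|P^*\phi_i\|\le1$. So Jensen's inequality gives $j_p(\lambda_i)\ge\langle P^*\phi_i,j_p(C)P^*\phi_i\rangle$. Summing over $i$ and using \eqref{eq:wf},
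\begin{equation}\label{eq:jensen}
\ell(\pi,S)+2pI(W;S)\ge\sum_nj_p(\nu_n)\,\|Pe^{2\pi in\,\cdot}\|^2=\frac p{k^2}\int\sum_{a,a'}U(x_a-x_{a'})\,d\pi .
\end{equation}

Order the members of a team around the circle. For each $l\in\{1,\dots,k-1\}$, the $k$ arcs from a member to her $l$th successor have lengths in $[0,1]$ that sum to $l$. By Lemma \ref{lem:convex},
\begin{equation}\label{eq:polygon}
\frac p{k^2}\sum_{a,a'}U(x_a-x_{a'})\ge\frac pk\sum_{l=0}^{k-1}U(l/k)=\sum_nj_p(\nu_{kn}),
\end{equation}
with equality only for a regular $k$-gon.

Under the evenly spaced design, $P$ preserves the frequencies divisible by $k$ and annihilates the others. So $PW$ has covariance eigenvalues $(\nu_{kn})_{n\in\Z}$. Choose $p$ so that the water-filling signal for this design uses exactly the available budget. That design and signal attain equality in \eqref{eq:jensen} and \eqref{eq:polygon}. Any other feasible pair uses no more information, so it has at least as large a loss. The loss is strictly larger unless almost every team is a regular $k$-gon.

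If $\nu_0=0$, then $\nu_{kn}=k^{-b}\nu_n$ for all $n$. Scaling all eigenvalues by $k^{-b}$ scales the minimal loss at a given budget by $k^{-b}$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aizenman, M. and E. H. Lieb (1978): ``On Semi-Classical Bounds for Eigenvalues of Schr\"odinger Operators,'' \emph{Physics Letters A}, 66.

Bardhi, A. (2024): ``Attributes: Selective Learning and Influence,'' \emph{Econometrica}, 92.

Callander, S. (2011): ``Searching and Learning by Trial and Error,'' \emph{American Economic Review}, 101.

Chen, S., J. Gao, Y. Shi, Y. Wu, G. Caire, H. V. Poor and W. Zhang (2026): ``On the Gaussian-Quadratic Rate-Distortion Function for Vector Sources with Individual Distortion Constraints,'' arXiv:2607.09545.

Colombo, M., L. De Pascale and S. Di Marino (2015): ``Multimarginal Optimal Transport Maps for One-Dimensional Repulsive Costs,'' \emph{Canadian Journal of Mathematics}, 67.

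Constantin, A. and R. Ivanov (2006): ``Poisson Structure and Action-Angle Variables for the Camassa--Holm Equation,'' \emph{Letters in Mathematical Physics}, 76.

Cover, T. M. and J. A. Thomas (2006): \emph{Elements of Information Theory}, 2nd ed., Wiley.

Cr\'emer, J. (1980): ``A Partial Theory of the Optimal Organization of a Bureaucracy,'' \emph{Bell Journal of Economics}, 11.

Dessein, W., A. Galeotti and T. Santos (2016): ``Rational Inattention and Organizational Focus,'' \emph{American Economic Review}, 106.

Dessein, W. and T. Santos (2006): ``Adaptive Organizations,'' \emph{Journal of Political Economy}, 114.

Eckhardt, J. and A. Kostenko (2023): ``Trace Formulas and Inverse Spectral Theory for Generalized Indefinite Strings,'' arXiv:2311.01189.

Geanakoplos, J. and P. Milgrom (1991): ``A Theory of Hierarchies Based on Limited Managerial Attention,'' \emph{Journal of the Japanese and International Economies}, 5.

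H\'ajek, J. (1959): ``Optimum Strategy and Other Problems in Probability Sampling,'' \emph{\v{C}asopis pro p\v{e}stov\'an\'{\i} matematiky}, 84.

Hammerich, E. (2015): ``Waterfilling Theorems for Linear Time-Varying Channels and Related Nonstationary Sources,'' arXiv:1509.05668.

Kac, M., W. L. Murdock and G. Szeg\H{o} (1953): ``On the Eigen-Values of Certain Hermitian Forms,'' \emph{Journal of Rational Mechanics and Analysis}, 2.

Kolmogorov, A. N. (1956): ``On the Shannon Theory of Information Transmission in the Case of Continuous Signals,'' \emph{IRE Transactions on Information Theory}, 2.

Koosis, P. (1988): \emph{The Logarithmic Integral I}, Cambridge University Press.

K\H{o}szegi, B. and F. Mat\v{e}jka (2020): ``Choice Simplification: A Theory of Mental Budgeting and Naive Diversification,'' \emph{Quarterly Journal of Economics}, 135.

Libgober, J. (2026): ``Organization Design for Complex Worlds,'' arXiv:2607.16640.

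Lieb, E. H. and W. E. Thirring (1976): ``Inequalities for the Moments of the Eigenvalues of the Schr\"odinger Hamiltonian and Their Relation to Sobolev Inequalities,'' in \emph{Studies in Mathematical Physics}, Princeton University Press.

Simon, B. (2005): \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society.

Simon, H. A. (1971): ``Designing Organizations for an Information-Rich World,'' in \emph{Computers, Communications, and the Public Interest}, Johns Hopkins Press.

Zakharov, V. E. and L. D. Faddeev (1971): ``Korteweg--de Vries Equation: A Completely Integrable Hamiltonian System,'' \emph{Functional Analysis and Its Applications}, 5.

\endgroup
\end{document}
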